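\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}^{(2)}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Phl}{\Phi_{\mathrm{l}}}
\newcommand{\Phr}{\Phi_{\mathrm{r}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
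\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the stability of the low energy spectrum of the AKLT model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Del Vecchio, Fr\"ohlich, Pizzo and
Ranallo on the open AKLT chain. Under a small nearest-neighbour perturbation the
four lowest levels remain separated from the rest of the spectrum, uniformly in
the length of the chain, and the potentials near the two ends determine their
splitting to leading order. The gap is obtained by induction on the length: in
passing to chains of length $n$ from chains of length $4n/5$ one loses only
$\cO(1/n)$. The proof uses no block-diagonalization, spectral flow or cluster
expansion.
\end{abstract}

\section{Introduction}\label{intro}

This paper concerns weak perturbations of the AKLT chain \cite{AKLT} with open
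boundary conditions. Such perturbations can split the four-fold degenerate
ground-state energy. Del Vecchio, Fr\"ohlich, Pizzo and Ranallo \cite{DFPR}
proved that the resulting four levels are separated from the remaining spectrum
by a uniform gap, and they computed the splitting to first order, uniformly in
the length of the chain.

Our purpose is to derive their theorem by a short argument. Apart from linear
algebra, the only facts we quote are the form of the AKLT ground states and the
gap of the unperturbed chain. The proof rests on two observations.

\medskip\noindent
i) Every sufficiently long interval contains a window in which the lowest
eigenvectors are almost valence-bond states. At such a window the chain can be
\emph{cut} into two independent pieces, and the lowest eigenvalues change by at
most a small constant.

\medskip\noindent
ii) A constant loss at every scale would destroy the gap. But a cut also shows
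that the first excited state is created from the ground state, with amplitude
bounded below, by an operator supported in about half of the chain. For a time
proportional to the length $n$, this operator evolves as it would in a shorter
chain. Its frequency is therefore an excitation energy of the shorter chain, up
to $\cO(1/n)$. These losses are summable over geometrically growing lengths.

\medskip
Stability of the AKLT gap was first established, for periodic boundary
conditions, by Yarotsky \cite{Y} with a cluster expansion; see \cite{SW} for
other matrix product states. A second approach originates in \cite{BHM} and was
shortened by Bravyi and Hastings \cite{BH}. It conjugates the Hamiltonian by the
spectral flow, decomposes the result into quasi-local terms, and proves a
relative form bound for them. It was extended to frustration-free models in
\cite{MZ,NSY} and to open chains by Moon and Nachtergaele \cite{MN}. The proof in
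\cite{DFPR} iterates the local Lie--Schwinger conjugations of \cite{FP}. Each of
these methods has to control effective interactions, or clusters, of every size.
No such objects occur below: the induction carries a single number, a lower bound
on the gap. In exchange, our argument is specific to one dimension.

Several of our tools are borrowed. Finite-size criteria go back to Knabe
\cite{Kn}, and a recursion on the length with summable losses was used by
Kastoryano and Lucia \cite{KL}; both works treat frustration-free Hamiltonians. A
different induction on scales, based on partition functions, is used in
\cite{OAI} for the Heisenberg chain. Terminating the chain by a spin $1/2$ is
familiar from \cite{AKLT}, and the approximate factorization of long AKLT blocks
is exploited in \cite{Y}. Selecting an interval of small energy is a standard
step in the classification of ground states; see \cite{KN}. Time averages are
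combined with the Lieb--Robinson bound \cite{LR} to study excitations in
\cite{HMN}, and the smooth filter in Section \ref{sec-main} is of the type used
in \cite{HW,BH}. The step that we have not found in earlier work is the recursion
of Lemma \ref{lem-step}. We note that \cite{DFP} mentions a preprint by Teufel on
the local determination of low-energy states and the stability of the bulk gap in
spin chains. We have not seen that preprint and cannot compare it with the
present argument.

\subsection{Definition of the Model}

\subsubsection{Definition and properties of the AKLT model}

Let $\Lambda=\{1,\dots,N\}$, $N\ge2$, with a spin $1$ at each site. We use the
basis $|1\rangle,|2\rangle,|3\rangle$ of $\C^3$ in which the spin operators are
$\langle\alpha|S^\gamma|\beta\rangle=-i\epsilon_{\alpha\beta\gamma}$. Let
$\cP_{i,i+1}$ project onto total spin $2$ at the sites $i,i+1$. For an interval
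$\cI$ set
\[
H^0_{\cI}:=\sum_{i,i+1\in\cI}\cP_{i,i+1}.
\]
Let $P^{(-)}_{\cI}$ be the projection onto its kernel, and
$P^{(+)}_{\cI}:=1-P^{(-)}_{\cI}$. With $\sigma^\alpha$ the Pauli matrices, define
$G_n:\C^2\otimes\C^2\to(\C^3)^{\otimes n}$ by
\[
G_n\,|a\rangle\otimes|b\rangle:=\sqrt2\;3^{-n/2}\sum_{\alpha_1,\dots,\alpha_n}
\langle a|\sigma^{\alpha_1}\cdots\sigma^{\alpha_n}|b\rangle\,
|\alpha_1\dots\alpha_n\rangle .
\]

\begin{thm}[\cite{AKLT}; see also \cite{FNW}]\label{thm-AKLT}
If $\cI$ has $n\ge2$ sites, the kernel of $H^0_{\cI}$ in $(\C^3)^{\otimes n}$ is
the range of $G_n$. There is an $\eps>0$, independent of $n$, such that
$H^0_{\cI}\ge\eps P^{(+)}_{\cI}$.
\end{thm}

The case $n=2$ shows that $\eps\le1$. We need three consequences of the formula
for $G_n$. Let $q:=-1/3$, and let $D_x$ be the linear map on $2\times2$ matrices
with $D_x(1)=1$ and $D_x(\sigma^\alpha)=x\sigma^\alpha$. A bar denotes entrywise
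complex conjugation.

\begin{itemize}
\item[i)] Let $B$ act on $m$ consecutive sites, with $a$ sites to their left and
$b$ sites to their right, $n=a+m+b$. Then
\begin{equation}\label{transfer}
G_n^*BG_n=(D_{q^a}\otimes D_{q^b})(G_m^*BG_m).
\end{equation}
This follows by adding one site at a time, since
$\frac13\sum_\alpha\sigma^\alpha X\sigma^\alpha=D_q(X)$ and
\[
\sqrt3\,G_{n+1}=\sum_\alpha G_n(1\otimes\sigma^\alpha)\otimes|\alpha\rangle
=\sum_\alpha|\alpha\rangle\otimes G_n(\bar\sigma^\alpha\otimes1).
\]

\item[ii)] One computes
$G_1^*G_1=1+q\sum_\alpha\bar\sigma^\alpha\otimes\sigma^\alpha$. Hence
\begin{equation}\label{gram}
G_n^*G_n=1+q^n\sum_\alpha\bar\sigma^\alpha\otimes\sigma^\alpha,
\qquad \|G_n^*G_n-1\|\le3^{1-n}.
\end{equation}
So, for $n\ge2$, $\Gamma_n:=G_n(G_n^*G_n)^{-1/2}$ is an isometry from
$\C^2\otimes\C^2$ onto the ground-state subspace.

\item[iii)] Define linear maps from $3\times3$ to $2\times2$ matrices by
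$\Phl(|\alpha\rangle\langle\beta|):=\frac13\bar\sigma^\alpha\bar\sigma^\beta$ and
$\Phr(|\alpha\rangle\langle\beta|):=\frac13\sigma^\alpha\sigma^\beta$. Taking a
partial trace gives $(\id\otimes D_0)(G_1^*BG_1)=\Phl(B)\otimes1$ and
$(D_0\otimes\id)(G_1^*BG_1)=1\otimes\Phr(B)$. By \eqref{transfer} and
\eqref{gram}, if $\|B\|\le1$ and $B_i$ is the copy of $B$ at site $i$, then
\begin{equation}\label{ends}
\Gamma_n^*B_1\Gamma_n=\Phl(B)\otimes1+\cO(3^{-n}),\qquad
\Gamma_n^*B_n\Gamma_n=1\otimes\Phr(B)+\cO(3^{-n}).
\end{equation}
In particular, $\Phl(S^\alpha)=-\frac23\bar\sigma^\alpha$ and
$\Phr(S^\alpha)=\frac23\sigma^\alpha$.
\end{itemize}

\subsubsection{Lieb--Robinson bounds}

We use the bound of \cite{LR} in the following form, and include its short proof.

\begin{lem}\label{lem-LR}
Let $H$ and $H'$ be nearest-neighbour Hamiltonians on two finite chains, with
bond terms of norm at most $2$. Suppose that the two chains have the same sites
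up to the site $j+r$, and the same bond terms between these sites. Let $T$ be a
contraction from the Hilbert space of $H'$ to that of $H$ which acts as the
identity on these sites. If $A$ is supported on the sites $\le j$, then
\[
\big\|e^{isH}Ae^{-isH}\,T-T\,e^{isH'}Ae^{-isH'}\big\|\le2\|A\|\,e^{11|s|-r}.
\]
The same holds with left and right exchanged.
\end{lem}

\begin{proof}
Take $s\ge0$; negative $s$ is treated in the same way. For $k\ge0$ let $A_k(s)$
be the evolution of $A$ under the terms of $H$ supported on the sites $\le j+k$,
and put $A_{-1}:=0$. The term $b_k$ joining $j+k$ to $j+k+1$ commutes with
$A_{k-1}(u)$. By Duhamel's formula,
\[
\|A_{k+1}(s)-A_k(s)\|\le\int_0^s\|[b_k,A_k(u)]\|\,du
\le4\int_0^s\|A_k(u)-A_{k-1}(u)\|\,du .
\]
Thus $\|A_k(s)-A_{k-1}(s)\|\le\|A\|(4s)^k/k!$. Summing over $k>r$ gives
$\|e^{isH}Ae^{-isH}-A_r(s)\|\le\|A\|e^{4es-r}$, and $4e<11$. The same estimate
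holds for $H'$, with the same $A_r(s)$, and $A_r(s)T=TA_r(s)$.
\end{proof}

\subsubsection{Perturbations of the AKLT Hamiltonian}

Let $V_{i,i+1}$ be arbitrary self-adjoint operators on the sites $i,i+1$, with
$\|V_{i,i+1}\|\le1$. For real $t$ and integers $1\le d<N/2$, set
\[
K_\Lambda(t):=H^0_\Lambda+tV,\qquad V:=\sum_{i=1}^{N-1}V_{i,i+1},\qquad
V^{(d)}:=\sum_{i=1}^{d}V_{i,i+1}+\sum_{i=N-d}^{N-1}V_{i,i+1}.
\]

\subsection{Main Result}

The following theorem is proven in Section \ref{sec-main}.

\begin{mainthm}
There are constants $\bar t>0$ and $C<\infty$, depending only on $\eps$, such
that the following holds for $|t|<\bar t$ and all $N\ge2$. Let
$E_1\le E_2\le\cdots$ be the eigenvalues of $K_\Lambda(t)$, repeated according to
multiplicity.
\begin{enumerate}
\item[(i)] $E_5-E_4\ge\eps/2$. Thus $\sigma^-:=\{E_1,\dots,E_4\}$ has a
four-dimensional spectral subspace and lies at least $\eps/2$ below the rest,
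$\sigma^+$, of the spectrum.
\item[(ii)] Let $1\le d<N/2$, and let $\mu_1\le\dots\le\mu_4$ be the eigenvalues
of $tP^{(-)}_\Lambda V^{(d)}P^{(-)}_\Lambda$ on $\Ran P^{(-)}_\Lambda$. There is
a real number $c$ such that
\[
|E_k-c-\mu_k|\le|t|\cdot3^{-(d-1)}+C|t|^{3/2},\qquad k=1,\dots,4 .
\]
\end{enumerate}
\end{mainthm}

\begin{rem}\label{rem-form}
This is the main theorem of \cite{DFPR}, with $\eps/2$ in place of $\eps/4$ and
$C|t|^{3/2}$ in place of $o(|t|)$. There, (ii) is phrased in terms of the gaps
between the four levels. The proof in \cite{DFPR} bounds the norm of the
discarded matrix, modulo a scalar, by $|t|\,3^{-(d-1)}$ and then applies Weyl's
inequalities. This bounds the correction to each level, as stated above. A
difference $E_k-E_j$ contains two such corrections. Remark \ref{rem-example}
shows that the bound for a single level does not hold for differences.
\end{rem}

\noindent\textbf{Notation}

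\medskip\noindent
1) $E_k(H)$ is the $k$-th lowest eigenvalue of $H$, counted with multiplicity.

\noindent
2) $P:=P^{(-)}_\Lambda$, and $PBP$ is regarded as an operator on $\Ran P$ when we
take its eigenvalues.

\noindent
3) Constants in $\cO(\cdot)$ depend at most on $\eps$. We fix
$\eta:=10^{-4}\eps$.

\section{The Cutting Procedure}

In this section we replace a block of spins by the two spins $1/2$ that label its
ground states. This disconnects the chain. We show that, if the block is well
chosen, it hardly affects the lowest eigenvalues.

\subsection{Segments and windows}

\begin{defn}
A \emph{segment} $\cS$ is a nonempty interval $\cI\subseteq\Lambda$, each end of
which is declared \emph{free} or \emph{capped}; if both are free we require
$|\cI|\ge2$. At a capped end there is one extra site, with Hilbert space $\C^2$.
It is coupled to the adjacent spin by $(\Phr\otimes\id)(\cP)$ at the left end,
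and by $(\id\otimes\Phl)(\cP)$ at the right end. Let $H^0_{\cS}$ be $H^0_{\cI}$
plus these couplings, and
\[
K_{\cS}:=H^0_{\cS}+t\sum_{i,i+1\in\cI}V_{i,i+1}.
\]
The \emph{length} of $\cS$ is $|\cI|$. A segment with two caps is called
\emph{closed}.
\end{defn}

Let a block of $\ell$ spins be adjacent to a given site, and compress by
$\Gamma_\ell$ the projection $\cP$ that joins them. By \eqref{ends}, the result
is the coupling to a cap, up to $\cO(3^{-\ell})$. In particular, these couplings
lie between $0$ and $1$. So for $|t|\le1$ all bond terms of $K_{\cS}$ have norm
at most $2$.

\begin{lem}\label{lem-free}
If $\cS$ has $f$ free ends, then $\dim\ker H^0_{\cS}=2^f$, and all other
eigenvalues of $H^0_{\cS}$ are at least $\eps$.
\end{lem}

\begin{proof}
Replace each cap by a block of $\ell$ spins. Compress the AKLT Hamiltonian of the
resulting open chain by $\Gamma_\ell$ on these blocks. The subspace to which we
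compress contains the kernel. So the compression has a four-dimensional kernel,
and its other eigenvalues are at least $\eps$. As $\ell\to\infty$ it converges to
$H^0_{\cS}\otimes1$, where $1$ acts on the $2-f$ outer copies of $\C^2$.
\end{proof}

\begin{defn}
A \emph{window} in $\cS$ is an interval $\cW\subset\cI$ of $\ell\ge2$ sites that
contains neither endpoint of $\cI$. To \emph{cut} $\cS$ at $\cW$ is to replace
$\cW$ by two copies of $\C^2$, which become caps of the two remaining pieces. We
also allow simultaneous cuts at two windows separated by at least one site. For
$K=K_{\cS}$, we write $K^{\cut}$ for the sum of the Hamiltonians of the pieces.
We write $\Gamma$ for the isometry that acts as $\Gamma_\ell$ at each window and
as the identity elsewhere.
\end{defn}

Terms of $K$ that do not touch a window are intertwined by $\Gamma$. The
projections $\cP$ inside a window vanish on $\Ran\Gamma$. For each window there
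remain $\ell+1$ potentials and the two projections that join it to its
neighbours; the latter compress to the new caps. Hence, for any choice of
windows and $|t|\le(2\ell)^{-2}$,
\begin{equation}\label{compress}
\|\Gamma^*K\Gamma-K^{\cut}\|=\cO(\ell^{-1}),\qquad
\|\Gamma^*K(1-\Gamma\Gamma^*)\|\le5 .
\end{equation}

\subsection{Choice of the windows}

\begin{lem}\label{lem-cut}
There is an $\ell$, depending only on $\eps$, with the following properties for
$|t|\le(2\ell)^{-2}$ and every segment $\cS$. Write $K=K_{\cS}$.
\begin{itemize}
\item[a)] For any choice of windows, $\|\Gamma^*K\Gamma-K^{\cut}\|\le\eta$.
\end{itemize}
Let $\phi_1,\dots,\phi_5$ be orthonormal eigenvectors for
$E_1(K),\dots,E_5(K)$. Let one or two intervals $\cJ\subset\cI$ of $\ell^2$ sites
be given, which contain no endpoint of $\cI$ and, if there are two, are separated
by at least one site. Then one can choose a window in each $\cJ$ so that, for
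$k\le5$,
\begin{itemize}
\item[b)] $|E_k(K)-E_k(K^{\cut})|\le\eta$;
\item[c)] $\|\Gamma^*\phi_k\|\ge1-\eta$ and
$\|(K^{\cut}-E_k(K))\Gamma^*\phi_k\|\le\eta$.
\end{itemize}
\end{lem}

\begin{proof}
We show that all errors are $\cO(\ell^{-1/2})$; the lemma then follows by taking
$\ell$ large. For a) this is \eqref{compress}.

Write $K=K_{\rm out}+H^0_{\cJ}+R$, where $K_{\rm out}$ collects the terms that do
not touch $\cJ$. The remainder $R$ consists of two projections and $\ell^2+1$
potentials, so $-\frac12\le R\le\frac52$. Also $E_5(H^0_{\cJ})\le1$, because
deleting the last bond of $\cJ$ leaves a kernel of dimension $12$. Since
$K_{\rm out}$ and $H^0_{\cJ}$ act on different sites,
\[
K\ge E_1(K_{\rm out})-\tfrac12+H^0_{\cJ},\qquad
E_5(K)\le E_1(K_{\rm out})+\tfrac72 .
\]
It follows that $E_5(K)-E_1(K)\le4$ and
$\langle\phi_k,H^0_{\cJ}\phi_k\rangle\le4$ for $k\le5$.

Divide $\cJ$ into $\ell$ windows. As
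$H^0_{\cJ}\ge\eps\sum_{\cW}P^{(+)}_{\cW}$, one of them satisfies
$\sum_{k\le5}\|P^{(+)}_{\cW}\phi_k\|^2\le20/(\eps\ell)$. Choose such a window in
each $\cJ$. For every unit vector $\xi$ in the span of $\phi_1,\dots,\phi_5$ we
obtain the first of the bounds
\begin{equation}\label{good}
\|(1-\Gamma\Gamma^*)\xi\|=\cO(\ell^{-1/2}),\qquad
\|K^{\cut}\Gamma^*\xi-\Gamma^*K\xi\|=\cO(\ell^{-1/2}).
\end{equation}
The second follows from the first and \eqref{compress}. This proves c).

By the min-max principle,
$E_k(K)\le E_k(\Gamma^*K\Gamma)\le E_k(K^{\cut})+\cO(\ell^{-1})$. Conversely, let
$\xi$ be a unit vector in the span of $\phi_1,\dots,\phi_k$. Then
$\|(K-E_k(K))\xi\|\le4$, so \eqref{good} gives
\[
\langle\Gamma^*\xi,(K^{\cut}-E_k(K))\Gamma^*\xi\rangle
=\langle\xi,(K-E_k(K))\xi\rangle+\cO(\ell^{-1/2})\le\cO(\ell^{-1/2}).
\]
For large $\ell$ we also have $\|\Gamma^*\xi\|\ge\frac12$. The min-max principle
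yields $E_k(K^{\cut})\le E_k(K)+\cO(\ell^{-1/2})$, which proves b).
\end{proof}

From now on $\ell$ is fixed as in Lemma \ref{lem-cut}.

\section{Control of the low energy spectrum}

We first prove a uniform gap for closed segments. We then cut the open chain near
its two ends, which reduces it to one closed segment and two short pieces.

\subsection{Gap estimate}

By the \emph{gap} of a closed segment $\cS$ we mean
$E_2(K_{\cS})-E_1(K_{\cS})$. Set
\[
n_0:=20\ell^2+4\cdot10^4/\eps,\qquad t_0:=\eps/(16n_0),
\]
and note that $t_0\le(2\ell)^{-2}$.

\begin{lem}\label{lem-step}
Let $|t|\le t_0$, $n\ge n_0$ and $\gamma\ge\frac34\eps$. If every closed segment
of length at most $\frac45n$ has gap at least $\gamma$, then every closed segment
of length $n$ has gap at least $\gamma-1000/n$.
\end{lem}

\begin{proof}
Label the spins of the segment by $1,\dots,n$. Let $K$ be its Hamiltonian and $g$
its gap; we may assume $g<\gamma$. Let $\psi:=\phi_1$ and $\phi:=\phi_2$ be its
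two lowest eigenvectors.

Each of the ranges $[0.2n,0.3n]$, $[0.4n,0.6n]$, $[0.7n,0.8n]$ contains $\ell^2$
consecutive sites. So Lemma \ref{lem-cut} provides a cut in any one of them. The
two pieces are closed and have length at most $\frac45n$. Hence $K^{\cut}$ has a
unique ground state $\Omega=\Omega_-\otimes\Omega_+$, and a gap of at least
$\gamma$. By b),
\begin{equation}\label{rough}
g\ge\gamma-2\eta\ge\eps/2 .
\end{equation}
By a) and b), the energy of $\Gamma\Omega$ is at most $E_1(K)+2\eta$. Thus
$1-|\langle\psi,\Gamma\Omega\rangle|^2\le2\eta/g\le4\cdot10^{-4}$. For a suitable
phase of $\Omega$ this gives
\begin{equation}\label{ground}
\|\psi-\Gamma\Omega\|\le0.03 .
\end{equation}

\medskip\noindent
\emph{First cut: an operator that creates $\phi$.}
Cut in $[0.4n,0.6n]$ and put $u:=\Gamma^*\phi$. Let $p_\pm$ project onto the
ground state $\Omega_\pm$ of the corresponding piece. Then
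$K^{\cut}-E_1(K^{\cut})\ge\gamma(2-p_--p_+)$. By b) and c),
\[
\gamma\,\big(2\|u\|^2-\|p_-u\|^2-\|p_+u\|^2\big)\le g+2\eta\le\gamma+2\eta .
\]
Since $\|u\|\ge1-\eta$, we obtain $\|p_-u\|^2+\|p_+u\|^2\ge0.98$. Suppose that
$\|p_+u\|^2\ge0.49$, where $+$ refers to the right piece. (Otherwise exchange
left and right in what follows.) Write $p_+u=\chi\otimes\Omega_+$ and define
\[
A:=\Gamma\,\big(|\chi\rangle\langle\Omega_-|\otimes1\big)\,\Gamma^* .
\]
Then $\|A\|\le1$, and $A$ is supported on the sites $\le0.6n$, including the left
cap. Moreover $\langle\phi,A\Gamma\Omega\rangle=\|p_+u\|^2$. By \eqref{ground},
\begin{equation}\label{overlap}
|\langle\phi,A\psi\rangle|\ge0.46 .
\end{equation}

\medskip\noindent
\emph{Second cut: the frequency of $A$.}
Now cut the original segment in $[0.7n,0.8n]$ instead, and let $K^{\cut}$,
$\Gamma$, $\Omega$ refer to this cut. For every $s$,
\[
\langle\phi,A\psi\rangle=e^{-isg}\langle\phi,e^{isK}Ae^{-isK}\psi\rangle .
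\]
Replace $\psi$ on the right by $\Gamma\Omega$, using \eqref{ground}. Then apply
Lemma \ref{lem-LR} to $K$ and $K^{\cut}$, with $T=\Gamma$ and $r\ge0.1n-1$. For
$0\le s\le n/200$ its error is at most $2e^{1-0.045n}\le0.03$. Therefore
\begin{equation}\label{time}
\big|\langle\phi,A\psi\rangle-\langle\Gamma^*\phi,e^{isM}A\Omega\rangle\big|
\le0.06,\qquad M:=K^{\cut}-E_1(K^{\cut})-g .
\end{equation}
The spectrum of $M$ lies in $\{-g\}\cup[\gamma-g,\infty)$, and $g\ge\gamma-g$ by
\eqref{rough}. Hence the average of $e^{isM}$ over $0\le s\le n/200$ has norm at
most $400/(n(\gamma-g))$. Averaging \eqref{time} and using \eqref{overlap}, we
find $0.4\le400/(n(\gamma-g))$, which is the claim.
\end{proof}

\begin{thm}\label{thm-closed}
For $|t|\le t_0$, every closed segment has gap at least $\frac34\eps$.
\end{thm}

\begin{proof}
Put $n_k:=(5/4)^kn_0$ and $\gamma_k:=\frac34\eps+5000/n_k$. We show by induction
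that closed segments of length at most $n_k$ have gap at least $\gamma_k$. For
$k=0$, Lemma \ref{lem-free} and Weyl's inequalities give a gap of at least
$\eps-2n_0|t|\ge\frac78\eps\ge\gamma_0$. If the claim holds for $k$ and
$n_k<n\le n_{k+1}$, then Lemma \ref{lem-step} gives a gap of at least
$\gamma_k-1000/n_k=\gamma_{k+1}$.
\end{proof}

\subsection{Preliminary estimates on the ground-state subspace}

The next two lemmas prepare the proof of (ii). The first is ordinary first-order
perturbation theory.

\begin{lem}\label{lem-first}
If $v=v^*$ and $\|v\|\le\eps/4$, then
$|E_k(H^0_\Lambda+v)-E_k(PvP)|\le2\|v\|^2/\eps$ for $k\le4$.
\end{lem}

\begin{proof}
The min-max principle gives $E_k(H^0_\Lambda+v)\le E_k(PvP)$. The off-diagonal
part of $v$ is bounded below by $-\frac2\eps\|v\|^2P-\frac\eps2(1-P)$. Hence
$H^0_\Lambda+v\ge PvP-\frac2\eps\|v\|^2P+\frac\eps4(1-P)$. Since
$\|PvP\|\le\eps/4$, this gives the lower bound.
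\end{proof}

The second says that the ground states are indistinguishable in the bulk. We
prove it in order to obtain the constant in (ii).

\begin{lem}\label{lem-tail}
For $1\le d<N/2$ there is a real $c$ such that
$\|P(V-V^{(d)}-c)P\|\le3^{-(d-1)}$.
\end{lem}

\begin{proof}
For $|y|\le\frac13$ the map $D_y$ is completely positive. The map
$D_{-1}\otimes D_{-1}$ is positive, being the transposition followed by a unitary
conjugation. Thus $D_1\otimes D_y$ and
$D_{-1}\otimes D_y=(D_{-1}\otimes D_{-1})(D_1\otimes D_{-y})$ are positive, and
so are their mirror images.

Fix $d<i<N-d$, and put $x:=q^{i-1}$, $y:=q^{N-i-1}$, $\delta_i:=|x|+|y|$. Then
$|x|,|y|\le\frac13$, and in the identity
\[
D_x\otimes D_y=(1-|x|)(1-|y|)\,D_0\otimes D_0+|x|\,D_{\sgn x}\otimes D_y
+(1-|x|)|y|\,D_0\otimes D_{\sgn y}
\]
all three terms are positive maps. Let $B\ge0$ act on the sites $i,i+1$, and put
$\omega(B):=\frac14\tr G_2^*BG_2$, so that $\omega(1)=1$. By \eqref{gram},
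$G_N^*G_N\le1+|xy|/3$. Hence \eqref{transfer} gives
\[
G_N^*BG_N\ge(1-|x|)(1-|y|)\,\omega(B)\ge(1-\delta_i)\,\omega(B)\,G_N^*G_N ,
\]
that is, $PBP\ge(1-\delta_i)\omega(B)P$. Taking $B=1\pm V_{i,i+1}$ we obtain
\[
\big\|P\big(V_{i,i+1}-(1-\delta_i)\omega(V_{i,i+1})\big)P\big\|\le\delta_i .
\]
Finally, $\sum_{d<i<N-d}\delta_i\le2\sum_{a\ge d}3^{-a}=3^{-(d-1)}$.
\end{proof}

\subsection{Main theorem}\label{sec-main}

By Lemma \ref{lem-tail} and Weyl's inequalities, the Theorem of Section
\ref{intro} follows from the next statement.

\begin{thm}\label{thm-final}
There is a $\bar t>0$, depending only on $\eps$, such that for $|t|<\bar t$ and
$N\ge2$ the operator $K:=K_\Lambda(t)$ satisfies $E_5(K)-E_4(K)\ge\eps/2$ and,
for some real $c$,
\begin{equation}\label{levels}
E_k(K)=c+E_k(tPVP)+\cO(|t|^{3/2}),\qquad k=1,\dots,4 .
\end{equation}
\end{thm}

\begin{proof}
We may assume $t\ne0$. Let $L:=\lceil|t|^{-1/4}\rceil$, and take $\bar t\le t_0$
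so small that $L\ge\ell^2$ and $4L|t|\le\eta$. If $N\le4L$, then
$\|tV\|\le4L|t|$, and both claims follow from Weyl's inequalities and Lemma
\ref{lem-first}. So let $N>4L$.

\medskip\noindent
\emph{1) The gap.}
Use Lemma \ref{lem-cut} to cut $\Lambda$ at one window in $[L+1,2L]$ and one in
$[N-2L+1,N-L]$. Then $K^{\cut}=K_-+K_{\rm m}+K_+$. The middle piece is closed.
Each outer piece has one free end and length less than $2L$. Hence $K^{\cut}$
differs by at most $\eta$ in norm from $H^0_-+K_{\rm m}+H^0_+$. By Lemma
\ref{lem-free} and Theorem \ref{thm-closed}, the latter operator has the lowest
eigenvalue $e:=E_1(K_{\rm m})$, of multiplicity four, and its next eigenvalue is
at least $e+\frac34\eps$. By b),
\begin{equation}\label{band}
|E_k(K)-e|\le2\eta\quad(k\le4),\qquad E_5(K)\ge e+\tfrac34\eps-2\eta .
\end{equation}
This proves the first claim.

\medskip\noindent
\emph{2) Comparison with a chain perturbed only near its ends.}
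Let $K':=H^0_\Lambda+tV^{(L)}$, so that $\|K'-H^0_\Lambda\|\le2L|t|\le\eta/2$.
Let $Q$ and $Q'$ be the spectral projections for the four lowest eigenvalues of
$K$ and of $K'$. On $\Ran Q'$ the expectation of $H^0_\Lambda$ is at most
$4L|t|$. As $Q'$ and $P$ have the same rank,
\begin{equation}\label{close}
\|Q'-P\|^2=\|(1-P)Q'\|^2\le4L|t|/\eps\le10^{-4}.
\end{equation}
Let $\Omega_{\rm m}$ and $\Omega^0_{\rm m}$ be the ground states of $K_{\rm m}$
and $H^0_{\rm m}$. Define
\[
T:=\Gamma\,\big(1\otimes|\Omega_{\rm m}\rangle\langle\Omega^0_{\rm m}|\otimes1\big)\,\Gamma^*,
\qquad F:=QTQ':\ \Ran Q'\to\Ran Q .
\]
The contraction $T$ acts as the identity on the first $L$ and the last $L$ sites.

We claim that $F$ is invertible, with $\|F^{-1}\|\le2$. Let $\xi\in\Ran Q'$ be a
unit vector, and write $P\xi=\Gamma u$. By a) at $t=0$, the expectation of
$H^0_-+H^0_{\rm m}+H^0_+$ in $u$ is at most $\eta$. So $u$ is within
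$\sqrt{\eta/\eps}=0.01$ of its projection $u_0\otimes\Omega^0_{\rm m}$ onto the
kernel, where $u_0\in\ker(H^0_-+H^0_+)$. By \eqref{close}, $\xi$ is within $0.02$
of $\Gamma(u_0\otimes\Omega^0_{\rm m})$. Thus $T\xi$ is within $0.02$ of
$\zeta:=\Gamma(u_0\otimes\Omega_{\rm m})$, and $0.98\le\|\zeta\|\le1$. By a) and
\eqref{band}, $\langle\zeta,(K-E_1(K))\zeta\rangle\le4\eta$, whence
$\|(1-Q)\zeta\|\le0.03$. Therefore $\|F\xi\|\ge0.93$, which proves the claim.

\medskip\noindent
\emph{3) $F$ almost intertwines observables at the ends.}
Fix a Schwartz function $w$ such that $\int w(s)e^{isE}ds$ equals $1$ for
$|E|\le\eps/4$ and vanishes for $|E|\ge\eps/2$. Let $A$ be supported on the first
two sites or on the last two. Put $A_w:=\int w(s)e^{isK}Ae^{-isK}ds$, and define
$A'_w$ in the same way with $K'$. For both $K$ and $K'$, the four lowest
eigenvalues differ by at most $\eps/4$ and lie at least $\eps/2$ below the
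others. Hence $QA_w=QAQ$ and $A'_wQ'=Q'AQ'$, and so
\[
(QAQ)F-F(Q'AQ')=Q(A_wT-TA'_w)Q' .
\]
By Lemma \ref{lem-LR}, the norm of the right side is at most
$2\|A\|\int|w(s)|\min(1,e^{11|s|-L+2})\,ds$. Splitting at $|s|=L/22$ shows that
the integral is $\cO(L^{-6})$. Consequently, on $\Ran Q'$,
\begin{equation}\label{intertwine}
F^{-1}(QAQ)F=Q'AQ'+\cO(|t|^{3/2}\|A\|).
\end{equation}

\medskip\noindent
\emph{4) The splitting.}
On $\Ran Q'$ consider $X:=F^{-1}(K-E_1(K))F-K'$. Let $A$ be one of the six
operators $S^\alpha_1$, $S^\alpha_N$. Then $[K,A]=[K',A]$, and this operator is
supported on the two outermost sites at one end. Apply \eqref{intertwine} to $A$
and to $[K,A]$. Since $Q[K,A]Q=[K,QAQ]$, $Q'[K',A]Q'=[K',Q'AQ']$ and
$\|(K-E_1(K))Q\|\le4\eta$, we obtain
\begin{equation}\label{commute}
\|[X,Q'AQ']\|=\cO(|t|^{3/2}).
\end{equation}
By \eqref{close} there is a unitary $U:\C^2\otimes\C^2\to\Ran Q'$ with
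$\|U-\Gamma_N\|=\cO(\sqrt{L|t|})$. By \eqref{ends}, the six matrices $U^*AU$
therefore tend to $-\frac23\bar\sigma^\alpha\otimes1$ and
$\frac23\,1\otimes\sigma^\alpha$ as $t\to0$, uniformly in $N>4L$. Only scalars
commute with all six limits $a$. So there is a constant $C_0$ with
$\|Y\|\le C_0\max_a\|[Y,a]\|$ for every traceless $4\times4$ matrix $Y$. This
inequality persists, with $2C_0$, if each $a$ is changed by at most $1/(4C_0)$.
After decreasing $\bar t$, we conclude from \eqref{commute} that
\[
X=c_1+Y,\qquad c_1:=\tfrac14\tr X\in\mathbb{R},\qquad\|Y\|=\cO(|t|^{3/2}).
\]

Thus $K'+c_1+Y$ on $\Ran Q'$ is similar to $K-E_1(K)$ on $\Ran Q$. Because $K'$
is self-adjoint, the eigenvalues of $K'+c_1+\theta Y$, $0\le\theta\le1$, lie in
the union of the four closed discs of radius $\|Y\|$ with centres $E_k(K')+c_1$.
By continuity in $\theta$, each connected component of this union contains as
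many eigenvalues as centres. Hence
\[
|E_k(K)-E_1(K)-c_1-E_k(K')|\le8\|Y\|,\qquad k\le4 .
\]
Lemma \ref{lem-first} gives $E_k(K')=E_k(tPV^{(L)}P)+\cO(L^2t^2)$. Lemma
\ref{lem-tail}, with $d=L$, allows us to replace $V^{(L)}$ by $V$, at the cost of
a common shift and an error $|t|3^{-(L-1)}$. Both errors are $\cO(|t|^{3/2})$,
and \eqref{levels} follows.
\end{proof}

\begin{rem}\label{rem-example}
Here is the example announced in Remark \ref{rem-form}. Fix $d$, and take
$V_{1,2}=S^3_1$, $V_{N-1,N}=-\frac12S^3_N$ and
\[
V_{i,i+1}=(-1)^{i-1}S^3_i\quad(d<i\le N/2),\qquad
V_{i,i+1}=(-1)^{N-i-1}S^3_{i+1}\quad(N/2<i<N-d),
\]
with all other potentials zero. By \eqref{transfer} and \eqref{gram}, as
$N\to\infty$,
\[
\Gamma_N^*V\Gamma_N\to-\big(\tfrac23+3^{-d}\big)\,\sigma^3\otimes1
-\big(\tfrac13-3^{-d}\big)\,1\otimes\sigma^3 .
\]
The limit for $V^{(d)}$ is the same without the terms $3^{-d}$. By
\eqref{levels}, for $N$ large depending on $t$,
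\[
(E_3-E_2)-(\mu_3-\mu_2)=\tfrac43\,|t|\,3^{-(d-1)}+\cO(|t|^{3/2}).
\]
\end{rem}

\end{document}
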